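\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{thmn}{Theorem}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\oO}{O}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\pr}{pr}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm{m}}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\sK}{\mathscr{K}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\ol}{\overline}
\newcommand{\eps}{\varepsilon}

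\begin{document}

\title{Mod $\ell$ Howe correspondences and representations of small rank
for symplectic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct a mod $\ell$ Howe correspondence for every dual pair
$(\Sp_{2n},\oO_m^{\pm})$ over $\bF_q$ with $m \leq n$, for all $q$ and all
$\ell \nmid q$. For $(n,q) \neq (3,2)$, it classifies the irreducible
mod $\ell$ representations of $\Sp_{2n}(\bF_q)$ of rank less than $n$.
We also find the exact set of primes $\ell$ for which some lift is
reducible, and remove the assumption $\ell \neq 2$ from a theorem of
Imai and Tsushima on $(\Sp_{2n},\oO_2^-)$.
\end{abstract}

\section{Introduction}
Let $\bF_q$ be a finite field of characteristic $p$, and let $k$ be an
algebraically closed field of characteristic $\ell \neq p$.
In \cite{IT20}, Imai and Tsushima use \'etale cohomology to lift the
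irreducible mod $\ell$ representations of $\oO_2^-(\bF_q)$ to
$\Sp_{2n}(\bF_q)$ for $n \geq 2$. Their main result
\cite[Theorem 6.1]{IT20} assumes $\ell \neq 2$. It says that different
lifts have no common constituent, and that every lift is irreducible with
one exception: if $\ell \mid q+1$, the lift of the trivial representation
has an irreducible socle with a one-dimensional trivial quotient.

In this paper, we treat all orthogonal groups in the stable range, with no
condition on $p$ or $\ell$ other than $\ell \neq p$.
Let $V$ be a non-degenerate quadratic space of dimension $m$ over $\bF_q$.
The Weil representation $\omega$ of $\Sp_{2n}(\bF_q) \times \oO(V)$ is
realized on the functions $V^n \to k$. For a singular line $L \subset V$,
it contains the Weil representation attached to $L^{\perp}/L$.
Let $J$ be the sum of these subrepresentations.
For an irreducible representation $\tau$ of $\oO(V)$ over $k$, we put
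\[
 \Theta(\tau)=\Hom_{\oO(V)}(\tau,\omega/J).
\]
For $\oO_2^-$ we have $J=0$, and these are the lifts of \cite{IT20}
(Proposition \ref{prop:coh}). The characters of the Siegel unipotent
subgroup of $\Sp_{2n}(\bF_q)$ are indexed by quadratic forms in $n$
variables. The \emph{rank} of a representation is the largest rank of a
form which occurs in it. We put
\[
 c(V,n)=
 \begin{cases}
 \lvert \oO(V) \rvert & \textrm{if $V$ is anisotropic},\\
 \prod_{i=0}^{m-2}(q^{2(n-i)}-1) & \textrm{if $V$ is isotropic}.
 \end{cases}
\]
We prove the following.

\begin{thmn}[Theorem \ref{thm:main} and Theorem \ref{thm:plane}]
Let $V$ run through the quadratic spaces of dimension $m \leq n$.
\begin{enumerate}
\item The socle $\theta(\tau)$ of $\Theta(\tau)$ is irreducible of rank
$m$, and all other constituents of $\Theta(\tau)$ have smaller rank.
The pair $(V,\tau)$ is determined by $\theta(\tau)$.
\item If $(n,q) \neq (3,2)$, every irreducible representation of
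$\Sp_{2n}(\bF_q)$ over $k$ of rank less than $n$ is of the form
$\theta(\tau)$.
\item For given $V$, all $\Theta(\tau)$ are irreducible if and only if
$\ell \nmid c(V,n)$.
\item For $\oO_2^-$, the lift $\Theta(\tau)$ is irreducible unless
$\tau=1$ and $\ell \mid q+1$. In that case $\Theta(1)/\theta(1)$ is the
trivial character if $\ell \neq 2$, and an indecomposable extension of the
trivial character by the sum of the two Weil modules of dimension
$(q^n-1)/2$ if $\ell=2$.
\end{enumerate}
\end{thmn}

In particular, for $(n,q) \neq (3,2)$, we obtain a parametrization of all
irreducible representations of dimension less than $q^{n(n+1)/2}/8$ in
every non-defining characteristic (Corollary \ref{cor:dim}). Neither
$m \leq n$ nor $(n,q) \neq (3,2)$ can be dropped (Remark \ref{rem:sharp}).
We do not determine the constituents of smaller rank of $\Theta(\tau)$ for
general $V$ and $\tau$.

We recall what was known. Over local fields, rank was introduced by Howe
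\cite{How82}, and the unitary representations of small rank were
classified by Li \cite{Li89}. For $k=\bC$ and $q$ odd, $\theta$ is the eta
correspondence of Gurevich and Howe \cite{GH17}, and Montealegre-Mora and
Gross \cite{MG21} proved that $J$ contains every subrepresentation of
$\omega$ of rank less than $m$. In the same setting, assertion 2 is the
exhaustion conjecture of \cite{GH17} and \cite{GH20}, which Kriz
\cite{Kri25} proved using Lusztig's classification of characters.
Our proofs use neither that classification nor complete reducibility.
For $\ell>0$, the smallest representations are classified in \cite{GMST02}
for $q$ odd and in \cite{GT04} for $q$ even. They have rank at most $2$,
and the exponents of $q$ in the dimension bounds there are linear in $n$.
These papers also study Brauer characters occurring in assertion 4, and
\cite{LST03} gives the mod $2$ structure of a permutation module related
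to $\oO_2^+$. For other approaches to modular Howe correspondences with
$q$ odd, see \cite{Aub94} and \cite{Tri26}.

In \S \ref{sec:pre}, we collect facts on rank and the Weil representation.
In \S \ref{sec:sub}, we extend the result of \cite{MG21} above to all $p$
and $\ell$, and deduce assertion 1. In \S \ref{sec:small}, we prove
assertion 2 by moving one Lagrangian subspace toward another in steps which
are controlled by the Stone--von Neumann theorem. In \S \ref{sec:irr}, we
study irreducibility. In \S \ref{sec:plane}, we treat $\oO_2^-$ and compare
our lifts with cohomology. In \S \ref{sec:Howe}, we put the results
together and draw consequences.

\subsection*{Notation}
Representations are finite-dimensional over $k$. We allow $\ell=0$, and
then $\ell$ divides no positive integer. We fix a non-trivial character
$\psi \colon \bF_q \to k^{\times}$.

For a quadratic form $\beta$ on $X$, we put
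$B_{\beta}(u,w)=\beta(u+w)-\beta(u)-\beta(w)$,
\[
 \rad \beta=\{w \in X \mid B_{\beta}(w,X)=0,\ \beta(w)=0\}, \quad
 \rk \beta=\dim (X/\rad \beta).
\]
A quadratic space is a pair $(V,Q)$ such that $B=B_Q$ is non-degenerate.
We put $m=\dim V$ and $H=\oO(V)$. If $p=2$, then $m$ is even.
A subspace of $V$ is called singular if $Q$ vanishes on it.

Let $W$ be a symplectic space with symplectic basis
$e_1,\ldots,e_n,e'_1,\ldots,e'_n$, where $\langle e_i,e'_i \rangle=1$.
We put $G=G_n=\Sp(W)$. It is generated by the transvections
$t_w(a) \colon y \mapsto y+a\langle y,w \rangle w$.
Let $X_j$ be the span of $e_1,\ldots,e_j$. We identify $V^j$ with
$\Hom(X_j,V)$. The characteristic function of a point $x$ is denoted by
$\delta_x$.

\section{Preliminaries}\label{sec:pre}
\subsection{Rank}
For a totally isotropic subspace $X \subset W$, let $N_X$ be the group
generated by the $t_w(a)$ with $w \in X$. It is isomorphic to the group of
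symmetric tensors in $X \otimes X$. Hence its characters are
$t_w(a) \mapsto \psi(a\beta(w))$ for the quadratic forms $\beta$ on $X$.
For $\alpha=(X,\beta)$, let $\eps_{\alpha} \in k[N_X]$ be the corresponding
idempotent. For a representation $\pi$ of $G$, we put
$\pi(\alpha)=\eps_{\alpha}\pi$. This is exact in $\pi$.
We call $\alpha$ a weight of $\pi$ if $\pi(\alpha) \neq 0$.
The rank $\rk \pi$ is the maximum of $\rk \beta$ over the weights
$(X,\beta)$ of $\pi$. It is attained with $X=X_n$.
A representation of rank $0$ has trivial action.

For $u,w \in W$ with $\langle u,w \rangle=0$, we put
\[
 E(u,w)=t_{u+w}(1)t_u(-1)t_w(-1) \colon
 y \mapsto y+\langle y,u \rangle w+\langle y,w \rangle u .
\]
If $u,w \in X$, it acts on $\pi(X,\beta)$ by $\psi(B_{\beta}(u,w))$.

\subsection{Weil representation}
The material of this subsection is essentially well known
(\textit{cf.}\ \cite{Wei64}, \cite{Ger77}, \cite{How82}, \cite{MG21}).
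We give proofs which cover all $p$ and $\ell$.

Let $\omega=\omega_n=\omega_{V,n}$ be the space of functions $V^n \to k$
with the natural action of $H$. For $v \in V$ and
$w=\sum_i (a_ie_i+b_ie'_i)$, we put
\[
 (\rho(v,w)f)(x)=\psi\Bigl(\sum_i a_i\bigl(B(v,x_i)+b_iQ(v)\bigr)\Bigr)
 f(x_1+b_1v,\ldots,x_n+b_nv).
\]
These operators satisfy $\rho(0,w)=1$ and
\begin{equation}\label{eq:rel}
\begin{aligned}
 \rho(v,w)\rho(v',w)&=\rho(v+v',w), \qquad \rho(av,w)=\rho(v,aw),\\
 \rho(v,w)\rho(v,w')&=\psi(-Q(v)\langle w,w' \rangle)\rho(v,w+w'),\\
 \rho(v,w)\rho(v',w')&=\psi(-B(v,v')\langle w,w' \rangle)
 \rho(v',w')\rho(v,w).
\end{aligned}
\end{equation}
For $X$ totally isotropic, we have
$\omega=\bigoplus_{x \in \Hom(X,V)}\omega[X,x]$, where $\rho(v,w)$ acts on
$\omega[X,x]$ by $\psi(B(v,x(w)))$ for $w \in X$. For example,
$\omega[X_j,x]=\delta_x \otimes \omega_{n-j}$.

\begin{lem}\label{lem:weil}
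There is a unique action of $G$ on $\omega$ such that
$g\rho(v,w)g^{-1}=\rho(v,gw)$ and $t_w(a)$ acts on $\omega[\bF_q w,x]$ by
$\psi(aQ(x(w)))$.
\end{lem}
\begin{proof}
Uniqueness is clear. The operators $\rho(v,e_i)$ and $\rho(v,e'_i)$
generate $\End(\omega)$, and the algebra defined by the above relations is
spanned by $q^{2mn}$ monomials in them. Hence the relations present
$\End(\omega)$. They are $G$-invariant, so the Skolem--Noether theorem
gives a projective representation of $G$ with the first property. Its
class in $H^2(G,k^{\times})$ is killed by $\dim \omega=q^{mn}$.
On $P=N_{X_n} \rtimes \GL(X_n)$, a direct computation shows that it is
lifted by
\[
 t_w(a)\delta_x=\psi(aQ(x(w)))\delta_x \quad (w \in X_n), \qquad
 g\delta_x=\delta_{xg^{-1}} \quad (g \in \GL(X_n)).
\]
Since $p \nmid [G:P]$, there is a lift on $G$. It differs from these
formulas by a character of $P$, whose restriction to $N_{X_n}$ is given by
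a $\GL(X_n)$-invariant quadratic form. If $n \geq 3$, this form has a
non-trivial zero, and hence vanishes. Then the second property holds for
$w \in X_n$, and for all $w$ by conjugation. If $n<3$, we use the action of
$G_n \subset G_{n+3}$ on $\omega_n \otimes \delta_0 \subset \omega_{n+3}$.
\end{proof}

By looking at transvections, we see that $G$ commutes with $H$, that
$\omega_n=\omega_j \otimes \omega_{n-j}$ as representations of
$G_j \times G_{n-j}$, and that
$\omega_{V \perp V',n}=\omega_{V,n} \otimes \omega_{V',n}$.
In the same way, the pairing $\sum_x f(x)f'(x)$ identifies the Weil
representation $\omega'$ attached to $(V,-Q)$ with the dual of $\omega$.
We have $g\omega[X,x]=\omega[gX,xg^{-1}]$ and
$\omega[X,x] \subset \omega(X,Q \circ x)$.

For a singular subspace $I \subset V$, let $M_I=M_{I,n}$ be the space of
$I^n$-invariant functions supported on $(I^{\perp})^n$. This is the fixed
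space of the $\rho(v,w)$ with $v \in I$ and $w \in W$. Averaging over the
group which they generate gives a $G$-equivariant projector $P_I$ onto
$M_I$. It restricts a function to $(I^{\perp})^n$ and averages it over
$I^n$. The identification $M_I=\omega_{I^{\perp}/I,n}$ respects $\rho(v,w)$
for $v \in I^{\perp}$, hence transvections, hence $G$.

\begin{lem}\label{lem:supp}
Let $n \geq 1$ and let $C \subset V$ be a subspace. If a non-zero
$G$-submodule of $\omega$ is supported on $(C^{\perp})^n$, then $C$ is
singular and the submodule lies in $M_C$.
\end{lem}
\begin{proof}
Let $v \in C$. The submodule is fixed by $\rho(v,e_1)$, and hence by all
$\rho(v,w)$. The second line of \eqref{eq:rel} gives $Q(v)=0$.
\end{proof}

Let $G_X \subset G$ be the pointwise stabilizer of a totally isotropic
subspace $X$.

\begin{lem}\label{lem:SvN}
Let $x \colon X \to V$ be a linear isomorphism. Then $\omega[X,x]$ is an
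irreducible representation of $G_X$ of dimension $q^{m(n-m)}$.
For a representation $\pi$ of $G$, we have
$\pi(X,Q \circ x) \simeq \omega[X,x] \otimes \sigma$ as representations of
$G_X$, where $\sigma$ is a representation of $\Sp(X^{\perp}/X)$.
If $\sigma \neq 0$, then $\rk \sigma \leq \rk \pi-m$.
\end{lem}
\begin{proof}
We may assume $X=X_m$. Let $W'$ be the span of the $e_i,e'_i$ with $i>m$.
The kernel $U$ of $G_X \to \Sp(X^{\perp}/X)$ is generated by its central
subgroup $N_X$ and the $E(u,w)$ with $u \in X$, $w \in W'$.
By checking on each $\omega[X+\bF_q w,x']$, we see that
\begin{equation}\label{eq:E}
 E(u,w)=\rho(x(u),w) \quad \textrm{on $\omega[X,x]$}.
\end{equation}
This formula holds for any totally isotropic $X$, any $x \in \Hom(X,V)$,
$u \in X$ and $w \in X^{\perp}$. It shows that
$k[U]\eps_{(X,Q \circ x)} \to \End(\omega[X,x])$ is surjective. Since
$[U:N_X]=q^{2m(n-m)}$, this map is bijective. We obtain the decomposition
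with $\sigma=\Hom_U(\omega[X,x],\pi)$.
Let $(X',\gamma)$ be a weight of $\sigma$ with $X' \subset W'$, and extend
$x$ by zero to $X \oplus X'$. Then
$\omega[X \oplus X',x] \otimes \sigma(X',\gamma)$ is non-zero and has
weight $(Q \circ x) \perp \gamma$, whose rank is $m+\rk \gamma$.
\end{proof}

\section{Subrepresentations of the Weil representation}\label{sec:sub}
\subsection{Singular subspaces}
For the sake of induction, we work relative to a subspace $C \subset V$.
We say that $x \in V^n$ \emph{separates} $C$ if no non-zero vector of $C$
is orthogonal to all $x_i$. Let $R_n(C)$ be the space of $f \in \omega_n$
such that $(gf)(x)=0$ for all $g \in G_n$ and all $x$ separating $C$.
Let $J_n^j(C)$ be the sum of the $M_{I,n}$ for the singular subspaces
$I \subset C$ of dimension $j$. Clearly $J_n^1(C) \subset R_n(C)$.

\begin{prop}\label{prop:RJ}
If $n \geq \dim C$, then $R_n(C)=J_n^1(C)$.
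\end{prop}
\begin{proof}
Assume first that $C$ is singular. Then $\rho$ defines a representation of
the additive group $C \otimes W$. We write $f \in R_n(C)$ as
$\sum_{\xi \in \Hom(C,W)}f_{\xi}$, where
$\rho(v,w)f_{\xi}=\psi(\langle \xi(v),w \rangle)f_{\xi}$.
If $\xi$ kills a line $L$, then $f_{\xi} \in M_L$. It remains to show
$f_{\xi}=0$ for injective $\xi$.

Some Lagrangian meets $\xi(C)$ trivially. Indeed, enlarge $\xi(C)$ to an
$n$-dimensional subspace $D_0 \oplus D_1$ with radical $D_0$, and write
$W=(D_0 \oplus D_0') \perp D_1 \perp D_2$ with $D_0'$ totally isotropic.
Then $\dim D_1=\dim D_2$, and we take the sum of $D_0'$ and the graph of an
anti-isometry $D_1 \to D_2$. Translating $f$ by an element of $G$, we may
therefore assume $\xi(C) \cap X_n=0$. Then every element of
\[
 \Sigma=\{x \in V^n \mid B(v,x_i)=\langle \xi(v),e_i \rangle
 \textrm{ for all $v \in C$ and all $i$}\}
\]
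separates $C$, so $f$ vanishes on $\Sigma$. Multiplication by the
characteristic function of $\Sigma$ is the projector onto the eigenspace of
$C \otimes X_n$ containing $f_{\xi}$. Hence $f_{\xi}=0$.

Now assume that $C$ is not singular. We use induction on $\dim C$, for all
$V$ and $n$ simultaneously. We put $F_j=\omega_j \otimes J_{n-j}^j(C)$ for
$1 \leq j \leq \dim C$. Note that $F_{\dim C}=0$.

Let $f \in R_n(C)$. For $g \in G_1$ and $v \notin C^{\perp}$, the function
$(gf)(v,-)$ lies in $R_{n-1}(C \cap v^{\perp})$, and hence in
$J_{n-1}^1(C)$. The linear forms $f_1 \mapsto (gf_1)(v)$ span the dual of
$\omega_1$, because their common kernel is zero by Lemma \ref{lem:supp}.
Hence $R_n(C) \subset F_1$. Since $J_n^1(C) \subset R_n(C)$, it now
suffices to show
\begin{equation}\label{eq:step}
 R_n(C) \cap F_j \subset J_n^1(C)+F_{j+1} \quad
 \textrm{for $1 \leq j<\dim C$}.
\end{equation}

We write an element of the left hand side as $f=\sum_I f_I$ with
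$f_I \in \omega_j \otimes M_{I,n-j}$, where $I \subset C$ is singular of
dimension $j$. We fix $I$ and put $V'=I^{\perp}/I$ and
$C'=(C \cap I^{\perp})/I$. Let $x \in V^j$ separate $I$, and let
$\ol{y} \in V'^{\,n-j}$ separate $C'$. The latter means that $\ol{y}$ spans
$I^{\perp}/(C^{\perp}+I)$. Since
$\dim (I^{\perp}/C^{\perp})=\dim C-j \leq n-j$, we can lift $\ol{y}$ to
$y \in (I^{\perp})^{n-j}$ spanning $I^{\perp}/C^{\perp}$. Then $I$ is
exactly the set of vectors of $C$ orthogonal to $y$. Hence $(x,y)$
separates $C$, and $f_{I'}(x,y)=0$ for $I' \neq I$. We obtain
$f_I(x,\ol{y})=f(x,y)=0$. The same holds for $gf=\sum_I gf_I$ with
$g \in G_j \times G_{n-j}$. Therefore
\[
 f_I \in R_j(I) \otimes M_{I,n-j}+\omega_j \otimes R_{n-j}(C'),
\]
where $R_{n-j}(C') \subset \omega_{V',n-j}=M_{I,n-j}$.
By the singular case, the first summand is contained in
$\sum_{L \subset I}M_{L,j} \otimes M_{L,n-j} \subset J_n^1(C)$, where $L$
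runs through lines. By the induction hypothesis, the second one is
contained in $\omega_j \otimes J_{n-j}^{j+1}(C) \subset F_{j+1}$.
This proves \eqref{eq:step}.
\end{proof}

\subsection{Socle}\label{ssec:socle}
From now on, we assume $m \leq n$ unless otherwise stated. We put
$J=J_n^1(V)$ and $\omega^0=\bigcap_L \ker P_L$, where $L$ runs through the
singular lines.

We fix a surjection $x \colon X_n \to V$ and put $\alpha=(X_n,Q \circ x)$.
Then $\omega(\alpha)$ has the basis $(\delta_{hx})_{h \in H}$, and is the
regular representation of $H$. Let $S_{\alpha} \subset G$ be the stabilizer
of $\alpha$. We have a surjection $S_{\alpha} \to H;\ g \mapsto h_g$
defined by $xg=h_gx$. Since $G$ commutes with $H$, there is a character
$\chi$ of $S_{\alpha}$ such that
$g\delta_{hx}=\chi(g)\delta_{hh_g^{-1}x}$.

\begin{cor}\label{cor:J}
The representation $\omega/J$ has no non-zero $G$-submodule of rank less
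than $m$. The $G$-module $\omega^0$ is generated by $\omega(\alpha)$, and
$\dim \omega^0=\dim (\omega/J)$.
\end{cor}
\begin{proof}
An element $y \in V^n$ separates $V$ if and only if it is surjective, if
and only if $\rk (Q \circ y)=m$. So $J=R_n(V)$ is the largest submodule of
rank less than $m$. The first claim follows, because this condition on the
rank is stable under extensions. All surjections are conjugate under
$\GL(X_n)$. Hence the annihilator in $\omega'$ of the submodule generated
by $\omega(\alpha)$ is $\sum_L M_L$, by Proposition \ref{prop:RJ} for
$(V,-Q)$. This is also the annihilator of $\omega^0$, since $P_L$ is
self-adjoint.
\end{proof}

Let $\mathrm{N}_H=\sum_{h \in H}h$, acting on
$\Hom_k(\tau,\omega)=\tau^{\vee} \otimes \omega$.

\begin{prop}\label{prop:socle}
Let $\tau$ be an irreducible representation of $H$.
\begin{enumerate}
\item The socle $\theta(\tau)$ of $\Theta(\tau)$ is irreducible of rank
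$m$, and $\Theta(\tau)/\theta(\tau)$ has no weight of rank $m$.
\item We have $\theta(\tau)(\alpha) \simeq \chi \otimes \tau^{\vee}$ as
representations of $S_{\alpha}$. The isomorphism class of $(V,\tau)$ is
determined by $\theta(\tau)$.
\item The image of
$\mathrm{N}_H \colon \tau^{\vee} \otimes \omega^0 \to \Theta(\tau)$ is
$\theta(\tau)$.
\end{enumerate}
\end{prop}
\begin{proof}
By $J(\alpha)=0$, we have
$\Theta(\tau)(\alpha)=\Hom_H(\tau,\omega(\alpha))
\simeq \chi \otimes \tau^{\vee}$, which is irreducible under $S_{\alpha}$.
Since $\Theta(\tau)$ embeds in a sum of copies of $\omega/J$, every
non-zero submodule has a weight of rank $m$ on $X_n$ by Corollary
\ref{cor:J}. Such a weight is conjugate to $\alpha$. Hence every non-zero
submodule contains $\Theta(\tau)(\alpha)$. This gives the first claim.
The weights of rank $m$ determine $V$, and then $\theta(\tau)(\alpha)$
determines $\tau$. The image in the last claim is generated by its
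$\alpha$-part by Corollary \ref{cor:J}. This part is
$\Theta(\tau)(\alpha)$, because $\omega(\alpha)$ is free over $k[H]$.
\end{proof}

\section{Representations of small rank}\label{sec:small}
\subsection{Parity of rank}
Let $p=2$. On $X/\rad \beta$, the radical of $B_{\beta}$ has dimension at
most one and even codimension. So $X/\rad \beta$ is a quadratic space if
and only if $\rk \beta$ is even.

\begin{lem}\label{lem:even}
If $p=2$ and $\pi \neq 0$ has rank $r<n$, then $r$ is even.
\end{lem}
\begin{proof}
Assume that $r$ is odd. Take a weight $(X_n,\beta)$ of rank $r$, and
$X \subset X_n$ of dimension $r-1$ on which $B_{\beta}$ is non-degenerate.
Lemma \ref{lem:SvN} with $V=(X,\beta|_X)$ gives a representation $\sigma$
of $G_{n-r+1}$ of rank at most $1$. The action on $\sigma$ is non-trivial,
since $\omega_{V,n}$ has no weight of rank $r$.

Let $T_w$ be the action of $t_w(1)$ on $\sigma$. A form of rank at most $1$
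is additive, so $T_{u+w}=T_uT_w$ whenever $\langle u,w \rangle=0$.
Since $n-r+1 \geq 2$, we can take $w=(e_1+e_2)+(e'_1+e'_2)$ in a symplectic
basis, and get $T_w=(T_{e_1}T_{e'_1})(T_{e_2}T_{e'_2})$. The two factors
commute and have order dividing $3$, while $T_w^2=1$. Hence $T_w=1$. All
non-trivial transvections are conjugate for $p=2$, so we have a
contradiction.
\end{proof}

\subsection{Change of Lagrangian}
In this subsection, we assume $m<n$ and $(n,q) \neq (3,2)$, and $\pi$ is a
representation of rank at most $m$. A \emph{$V$-weight} is a pair
$\alpha=(\Lambda,\beta)$, where $\Lambda$ is a Lagrangian and
$\beta=Q \circ x$ for a surjection $x \colon \Lambda \to V$. We put
$K=\rad \beta=\ker x$, and use similar notation for $\alpha'$ and
$\alpha''$.

\begin{lem}\label{lem:inv}
For $w \in K$ and $u \in w^{\perp}$, the element $E(w,u)$ fixes
$\pi(\alpha)$ pointwise.
\end{lem}
\begin{proof}
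We may assume $w \neq 0$. The vectors $u$ for which the claim holds form a
subgroup $A$ of $w^{\perp}$ containing $\Lambda$, because
$E(w,u)E(w,u')=E(w,u+u')t_w(\langle u',u \rangle)$.

Let $u \in w^{\perp} \setminus \Lambda$, and assume that $\beta$ has rank
at least $m-1$ on $Y=\Lambda \cap u^{\perp}$. We show $u \in A$.
The space $\pi(\alpha)$ lies in the sum of the $\pi(Y+\bF_q u,\gamma)$,
where $\gamma$ extends $\beta|_Y$. If $B_{\gamma}(w,u) \neq 0$, then $w$
and $u$ span a hyperbolic plane whose orthogonal complement is isometric to
$Y/\bF_q w$. Then $\rk \gamma \geq m+1$, so $\gamma$ does not occur.
On the other summands, $E(w,u)$ acts by $\psi(B_{\gamma}(w,u))=1$.

We identify $w^{\perp}/\Lambda$ with the dual of $\Lambda/\bF_q w$.
If $\dim K \geq 2$, the above applies to every linear form which is
non-zero on $K$, and these generate the dual. If $K=\bF_q w$, it applies to
the forms $B(v,-)$ on $V$ with $Q(v) \neq 0$. Such vectors $v$ generate $V$
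unless $V$ is the hyperbolic plane over $\bF_2$. This is clear for
$m \leq 2$. For $m \geq 3$, any $v_0$ with $Q(v_0)=0$ is $(v_0+v)-v$ with
$v \perp v_0$ and $Q(v) \neq 0$. The exceptional plane would give
$(n,q)=(3,2)$.
\end{proof}

\begin{lem}\label{lem:move}
Let $X$ be a complement of $K$ in $\Lambda$, and let $\Lambda''$ be a
Lagrangian containing $X$. As operators on $\pi$, we have
\[
 \eps_{\alpha}=\sum_{\alpha''}c_{\alpha''}\,\eps_{\alpha''}\,g_{\alpha''}
 \quad \textrm{with $c_{\alpha''} \in k$, $g_{\alpha''} \in G$ and
 $g_{\alpha''}\alpha=\alpha''$},
\]
where $\alpha''=(\Lambda'',Q \circ x'')$ and $x''$ runs through the
extensions of $x|_X$ to $\Lambda''$.
\end{lem}
\begin{proof}
By Witt's theorem, some $g_{\alpha''} \in G_X$ sends $(\Lambda,x)$ to
$(\Lambda'',x'')$. Then both sides lie in $k[G_X]\eps_{\alpha}$.
By Lemma \ref{lem:SvN}, the $G_X$-module $\pi(X,\beta|_X)$ is a sum of
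copies of $\omega[X,x|_X]$. So it suffices to obtain the identity on
$\omega[X,x|_X]$. This space is the sum of the lines
$\omega[\Lambda'',x'']$. Their weights are distinct, since $x''$ is
determined by $\ker x''=\rad (Q \circ x'')$. The same remark for $\Lambda$
shows that the image of $\eps_{\alpha}$ is the line $\omega[\Lambda,x]$.
If $f$ spans this line, the vectors $g_{\alpha''}f$ form a basis. We define
$c_{\alpha''}$ by $f=\sum c_{\alpha''}g_{\alpha''}f$, and use
$g_{\alpha''}\eps_{\alpha}=\eps_{\alpha''}g_{\alpha''}$.
\end{proof}

The next proposition is the main step of the classification.

\begin{prop}\label{prop:Hecke}
For $V$-weights $\alpha$ and $\alpha'$, the operator
$\eps_{\alpha'}\eps_{\alpha}$ on $\pi$ is a linear combination of operators
$\eps_{\alpha'}g$ with $g\alpha=\alpha'$.
\end{prop}
\begin{proof}
We fix $\alpha'$. We prove the claim by descending induction on
$d \leq m$, for all $\alpha$ such that $\Lambda \cap \Lambda'$ contains a
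$d$-dimensional subspace $D$ with $D \cap K'=0$. The case $d=0$ is the
proposition.

We may assume $\eps_{\alpha'}\eps_{\alpha} \neq 0$ on $\pi$.
For $w \in K \cap \Lambda'$ and $u \in \Lambda'$, the elements $t_w(a)$ and
$E(w,u)$ of $N_{\Lambda'}$ fix $\pi(\alpha)$ by Lemma \ref{lem:inv}. Hence
the character given by $\beta'$ is trivial on them, which means $w \in K'$.
Therefore $D \cap K=0$. By Lemma \ref{lem:move}, it suffices to choose $X$
and $\Lambda''$ so that the claim holds for every resulting $\alpha''$.

If $d=m$, we take $X=D$ and $\Lambda''=\Lambda'$. Then
$\eps_{\alpha'}\eps_{\alpha''}=0$ unless $\alpha''=\alpha'$.

Assume $d<m$ and $K \not\subset \Lambda'$. Then $D+K'$ and
$\Lambda' \cap K^{\perp}$ are proper subspaces of $\Lambda'$. We take
$u \in \Lambda'$ outside both. The hyperplane $\Lambda \cap u^{\perp}$ of
$\Lambda$ contains $D$ but not $K$. So it contains a complement $X$ of $K$
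with $D \subset X$. We take $\Lambda'' \supset X+\bF_q u$. The induction
hypothesis applies to each $\alpha''$, with the subspace $D+\bF_q u$.

Finally, assume $d<m$ and $K \subset \Lambda'$. We take any complement
$X \supset D$ of $K$, and a Lagrangian $\Lambda'' \neq \Lambda$ containing
$X$, which exists by $m<n$. For each $\alpha''$, we have
$\Lambda''=X \oplus K''$. The space $K''$ is not orthogonal to $K$, since
otherwise $\Lambda'' \subset \Lambda^{\perp}=\Lambda$. Hence
$K'' \not\subset \Lambda'$, and the preceding case applies to $\alpha''$
with the same $D$.
\end{proof}

\subsection{Exhaustion}
\begin{prop}\label{prop:exh}
Assume $(n,q) \neq (3,2)$. An irreducible representation $\pi$ of $G$ of
rank $m<n$ is isomorphic to $\theta(\tau)$ for a quadratic space $V$ of
dimension $m$ and an irreducible representation $\tau$ of $\oO(V)$.
\end{prop}
\begin{proof}
Using Lemma \ref{lem:even} if $p=2$, we find $V$ and
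$\alpha=(X_n,Q \circ x)$ as in \S \ref{ssec:socle} with
$\pi(\alpha) \neq 0$. Let $X$ be a complement of $K$ in $X_n$, and let
$S^0$ be the kernel of $S_{\alpha} \to H$. The elements $E(w,u)$ with
$w \in K$ and $u \in K^{\perp}$ lie in $S^0$, and their restrictions to
$X_n$ generate the automorphisms which are trivial on $K$ and on $X_n/K$.
So $S^0$ is generated by them and $S^0 \cap G_X$. The former act trivially
on $\pi(\alpha)$ and on $\omega(\alpha)$ by Lemma \ref{lem:inv}. The latter
group acts on $\pi(\alpha)$ by $\chi$, since $\pi(\alpha)$ is a sum of
copies of $\eps_{\alpha}\omega[X,x|_X]=k\delta_x$ by Lemma \ref{lem:SvN}.
Hence $\chi^{-1} \otimes \pi(\alpha)$ is a representation of $H$.
Let $\tau^{\vee}$ be an irreducible subrepresentation of it.

We put $\Pi=\theta(\tau) \oplus \pi$. By Proposition \ref{prop:socle},
there is an $S_{\alpha}$-embedding $\theta(\tau)(\alpha) \to \pi(\alpha)$.
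Let $\Delta \subset \Pi(\alpha)$ be its graph. For $g \in G$, the element
$\eps_{\alpha}g\eps_{\alpha}=\eps_{\alpha}\eps_{g\alpha}g$ acts on
$\Pi(\alpha)$ as an element of $k[S_{\alpha}]$, by Proposition
\ref{prop:Hecke} applied to $\Pi$. Hence the $G$-submodule $\Pi'$ generated
by $\Delta$ satisfies $\Pi'(\alpha)=\Delta$. So $\Pi'$ is a proper non-zero
submodule of $\Pi$, and is irreducible. Both of its projections are
non-zero. Therefore $\pi \simeq \theta(\tau)$.
\end{proof}

\section{Irreducibility}\label{sec:irr}
\subsection{Primitive representations}
For a singular line $L$, let $K_L \subset H$ be the group of elements which
stabilize $L$ and act trivially on $L^{\perp}/L$. We call an irreducible
representation $\tau$ \emph{primitive} if neither $\tau$ nor $\tau^{\vee}$
has a non-zero vector fixed by some $K_L$. If $V$ is anisotropic, every
$\tau$ is primitive and $\Theta(\tau)=\Hom_H(\tau,\omega)$.
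Let $H_y$ be the stabilizer of $y \in V^n$, and let $\widehat{H}^0$ denote
Tate cohomology, that is, invariants modulo norms.

\begin{prop}\label{prop:prim}
Let $\tau$ be primitive. The socle of $\Hom_H(\tau,\omega)$ is
$\mathrm{N}_H(\tau^{\vee} \otimes \omega) \simeq \theta(\tau)$. As a vector
space, the quotient by the socle is
\[
 \bigoplus_{y \in H \backslash V^n}\widehat{H}^0(H_y,\tau^{\vee}).
\]
\end{prop}
\begin{proof}
We put $J^j=J_n^j(V)$. Let $f_I \in M_I$ for $\dim I=j$, and suppose
$\sum_I f_I \in J^{j+1}$. Evaluating $G$-translates at tuples spanning
$I^{\perp}$, and using Proposition \ref{prop:RJ} for $I^{\perp}/I$, we see
that each $f_I$ lies in $J^{j+1}$. So $J^j/J^{j+1}$ is the direct sum of
the images of the $M_I$. The projection to the summand for $I$ is
$K_L$-invariant for any line $L \subset I$. Hence $\Hom_H(\tau,J)=0$, and
$\Hom_H(\tau,\omega)$ is a non-zero submodule of $\Theta(\tau)$.

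In the same way, $\Hom_H(\tau^{\vee},\omega')$ has no non-zero submodule of
rank less than $m$. So its dual, the space of coinvariants
$(\tau^{\vee} \otimes \omega)_H$, has no such quotient. Therefore the image
of $\mathrm{N}_H$ is $\theta(\tau)$ by Proposition \ref{prop:socle}.
The cokernel is $\widehat{H}^0(H,\tau^{\vee} \otimes \omega)$, which we
compute by Shapiro's lemma.
\end{proof}

\subsection{Trace computation}
In the rest of this section, $V$ is isotropic. The proof of the next lemma
uses averaging as in Higman's criterion for relative projectivity.

\begin{lem}\label{lem:trace}
If $\omega^0 \cap J \neq 0$, then $\ell \mid c(V,n)$.
\end{lem}
\begin{proof}
We put $\pi=\omega^0 \cap J$. Consider the subspaces of $V$ spanned by
tuples at which some element of $\pi$ is non-zero. Let $Y$ be maximal among
them. We have $s=\dim Y<m$, since $\pi \subset J$. Let $y \in V^s$ be a
basis of $Y$. Using $\GL(X_n)$, we find $f \in \pi$ with $f(y,0) \neq 0$.
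So the functions $f(y,-)$ with $f \in \pi$ form a non-zero
$G_{n-s}$-submodule of $\omega_{n-s}$ supported on $Y^{n-s}$.
By Lemma \ref{lem:supp}, the space $I=Y^{\perp}$ is singular and these
functions lie in $M_{I,n-s}$. In particular $\rk (Q|_Y)=2s-m$.

We now choose $Y$ with $s$ as large as possible, and put $r=2s-m$.
Then $\rk \pi \leq r$. We choose $y$ so that $y_1,\ldots,y_r$ span a
complement $V_1$ of $I$ in $Y$, and put $\beta=Q \circ y|_{X_r}$.
Let $W'$ be the span of the $e_i,e'_i$ with $i \leq r$ or $i>s$, and let
$\Gamma$ be the pointwise stabilizer of $X_r$ in $\Sp(W')$. By Lemma
\ref{lem:SvN} for $V_1$ and $W'$, the space $\pi(X_r,\beta)$ is a direct
sum of irreducible $\Gamma$-modules of dimension $q^{r(n-s)}$. Consider
\[
 \pr \colon \omega \to \delta_y \otimes M_{I,n-s};\
 f \mapsto \delta_y \otimes P_I(f(y,-)).
\]
The group $\Gamma$ preserves every $\omega[X_s,y']$. By \eqref{eq:E}, it
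acts on $\omega[X_s,y] \simeq \omega_{n-s}$ through $G_{n-s}$, scalars and
operators $\rho(v,w)$ with $v \in V_1 \subset I^{\perp}$. These commute
with $P_I$, so $\pr$ is $\Gamma$-equivariant. It is non-zero on $\pi$, and
factors through $\eps_{(X_r,\beta)}$. Its target has dimension
$q^{r(n-s)}$. Hence it restricts to an isomorphism on some irreducible
summand $\Sigma$ of $\pi(X_r,\beta)$.

Then $\phi=(\pr|_{\Sigma})^{-1} \circ \pr$ is a $G_{n-s}$-equivariant
projector of $\omega$ onto $\Sigma$. The $G$-endomorphism
$\Phi=\sum_{g \in G/G_{n-s}}g\phi g^{-1}$ has image in $\pi$ and trace
$[G:G_{n-s}]\,q^{r(n-s)}$. Since $\pi(\alpha)=0$, it kills $\omega^0$ by
Corollary \ref{cor:J}. Hence $\Phi^2=0$, and the trace vanishes in $k$.
The prime-to-$p$ part of $[G:G_{n-s}]$ is
$\prod_{i=0}^{s-1}(q^{2(n-i)}-1)$, which divides $c(V,n)$.
\end{proof}

\subsection{Eigenvalues}
We write $V$ as the orthogonal sum of a hyperbolic plane and $V'$.
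Let $\cE$ be the set of pairs $(L,\iota)$ of a singular line $L$ and an
isometry $\iota \colon V' \to L^{\perp}/L$. We call $(L,\iota)$ and
$(L',\iota')$ adjacent if $L \not\perp L'$ and $\iota$ corresponds to
$\iota'$ under
$L^{\perp}/L \simeq (L+L')^{\perp} \simeq L'^{\perp}/L'$.
Let $T$ be the adjacency matrix of this graph.

\begin{lem}\label{lem:eig}
Both $q^i$ and $-q^i$ are complex eigenvalues of $T$ for
$0 \leq i \leq m-2$.
\end{lem}
\begin{proof}
We have $\cE \simeq H/K_L$. The sign character of $H$, given by the
determinant or the Dickson invariant, is trivial on $K_L$. Adjacent
vertices are exchanged by the reflection in a non-singular vector of
$L+L'$. Hence the graph is bipartite, and it suffices to obtain one sign
for each $i$. The group $\oO(V')$ acts on the graph. For a complex
representation $\sigma$ of it, every eigenvalue of $T$ on
$\bC[\cE] \otimes_{\oO(V')}\sigma$ is an eigenvalue of $T$.

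Let $d$ be the Witt index of $V$ and $m_0=m-2d$. Let $\cF$ be the set of
complete singular flags $I_1 \subset \cdots \subset I_d$ in $V$, and define
$\cF'$ similarly for $V'$. For $\sigma=\bC[\cF']$, the above tensor product
is $\bC[\cF]$. This is a faithful module over the Iwahori--Hecke algebra of
type $B_d$, whose generator $T_j$ changes $I_{d-j}$, with
$(T_0-q^{m_0})(T_0+1)=0$ and $(T_j-q)(T_j+1)=0$ for $0<j<d$.
The operator $T$ sends $(I_a)_a$ to the sum of the flags
$(L'+I_a \cap L'^{\perp})_a$ over the singular lines $L' \not\perp I_1$.
These are the flags whose relative position is the sign change of the first
coordinate. Hence $T$ acts as $T_{d-1}\cdots T_1T_0T_1\cdots T_{d-1}$.

We use Hoefsmit's seminormal form (\cite[\S 10.1]{GP00}, \cite{AK94}).
The irreducible modules have bases indexed by the standard bitableaux with
$d$ boxes. The above element acts on a basis vector by $q^{d-1+m_0+b}$ or
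$-q^{d-1+b}$, according as the entry $d$ lies in the first or second
tableau, where $b$ is its column index minus its row index.
Every $b$ with $\lvert b \rvert<d$ occurs in both cases. We obtain all $i$
in $[0,2d-2] \cup [m_0,m-2]$.

The only remaining case is $d=1$, $m=4$ and $i=1$. We take
$\sigma=\bC[V']$. The tensor product is $\bigoplus_L M_{L,1}$ with complex
coefficients. Distinct singular lines are not orthogonal, so $1+q^{-1}T$ is
the composite of the sum map $\bigoplus_L M_{L,1} \to \omega_1$ and
$(P_L)_L$. It has a kernel, since $(q^2+1)q^2>q^4$.
\end{proof}

\begin{lem}\label{lem:harm}
If $\ell \mid c(V,n)$, then $\omega^0 \cap J \neq 0$.
\end{lem}
\begin{proof}
We fix $z \in V'^{\,n}$ spanning $V'$. Let $f_{L,\iota} \in M_L$ be the
characteristic function of the coset $\iota(z)$ of $L^n$. This coset
contains a tuple spanning $L^{\perp}$, which lies in none of the other
cosets. So the $f_{L,\iota}$ are linearly independent. We have
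$P_Lf_{L,\iota}=f_{L,\iota}$. If $L' \neq L$ is orthogonal to $L$, the
coset does not meet $(L'^{\perp})^n$, so $P_{L'}f_{L,\iota}=0$.
If $L' \not\perp L$, it meets $(L'^{\perp})^n$ in one point, and
$P_{L'}f_{L,\iota}=q^{-n}f_{L',\iota'}$ for the adjacent vertex
$(L',\iota')$. Therefore $\sum a_{L,\iota}f_{L,\iota} \in \omega^0$ if and
only if $(q^n+T)a=0$. By assumption, $q^n=\pm q^i$ in $k$ for some
$0 \leq i \leq m-2$. Since $T$ is an integral matrix, Lemma \ref{lem:eig}
gives $\det(q^n+T)=0$ in $k$.
\end{proof}

\section{The pair $(\Sp_{2n},\oO_2^-)$}\label{sec:plane}
In this section, $V=\bF_{q^2}$, $Q(v)=v^{q+1}$ and $n \geq 2$.
The dihedral group $H$ is generated by the group $\mu$ of $(q+1)$-st roots
of unity and $v \mapsto v^q$.

\subsection{Submodule structure}
\begin{thm}\label{thm:plane}
The representation $\Theta(\tau)$ is irreducible unless $\tau=1$ and
$\ell \mid q+1$. Different lifts have no common constituent.
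Assume $\ell \mid q+1$.
\begin{enumerate}
\item If $\ell \neq 2$, then $\Theta(1)$ is a non-split extension of the
trivial character by $\theta(1)$.
\item If $\ell=2$, the socle layers of $\Theta(1)$ are, from the bottom,
\[
 \theta(1), \qquad \eta_1 \oplus \eta_2, \qquad 1 .
\]
Here $\dim \theta(1)=(q^n-1)(q^n-q)/(2(q+1))$, and $\eta_1,\eta_2$ are
non-isomorphic irreducible modules of dimension $(q^n-1)/2$.
There are exactly six submodules.
\end{enumerate}
\end{thm}
\begin{proof}
We apply Proposition \ref{prop:prim}. The group $H_y$ is $H$ if $y=0$, is
generated by a reflection if $y$ spans a line, and is trivial otherwise.
The term for $y=0$ is non-zero exactly when $\tau=1$ and $\ell \mid q+1$.
The other terms vanish if $\ell \neq 2$. If $\ell=2$, a non-trivial $\tau$
is induced from $\mu$, and hence is free over every subgroup generated by a
reflection. So the other terms vanish again. With Proposition
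\ref{prop:socle}, this proves everything except the last item.

Let $\ell=2$, so that $q$ is odd. By Proposition \ref{prop:prim},
$\theta(1)$ consists of the $H$-invariant functions supported on tuples
spanning $V$. This gives its dimension. The group $H$ has two orbits on
lines, represented by non-isometric lines $D_1$ and $D_2$. Let $A_i$ be the
space of even functions on $D_i^n$, which is the lift of the trivial
representation of $\oO(D_i)$. By Proposition \ref{prop:prim}, its socle
$\eta_i$ is the kernel of evaluation at $0$. By Proposition
\ref{prop:socle}, we have $\eta_1 \not\simeq \eta_2$, and evaluation at $0$
is $G$-invariant on even functions, for any line.

An element of $\omega^H \subset \omega_{D_i,n} \otimes
\omega_{D_i^{\perp},n}$ is even in each factor. Hence restriction to
$D_1^n$ and $D_2^n$ defines a $G$-map $\Theta(1) \to A_1 \oplus A_2$.
Its kernel is $\theta(1)$, and its image is
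\begin{equation}\label{eq:A}
 A=\{(f_1,f_2) \in A_1 \oplus A_2 \mid f_1(0)=f_2(0)\}.
\end{equation}
The socle of $A$ is $\eta_1 \oplus \eta_2$. A submodule not contained in it
surjects onto $A_1$ and $A_2$, so it has all three constituents and equals
$A$. Since every non-zero submodule of $\Theta(1)$ contains $\theta(1)$,
the claim follows.
\end{proof}

\subsection{Comparison with cohomology}
Let $k=\ol{\bF}_{\ell}$. On $\bA^{2n}=W \otimes \ol{\bF}_q$, we write
$u=\sum_i(x_ie_i+y_ie'_i)$ and $\varphi(u)=\sum_i(x_iy_i^q-x_i^qy_i)$.
As in \cite{IT20}, let $Y' \subset \mathbb{P}^{2n-1}$ be the complement of
the smooth hypersurface $\varphi=0$. For $\xi \colon \mu \to k^{\times}$,
let $\sK_{\xi}$ be the rank one sheaf on $Y'$ given by $\xi^{-1}$ and the
$\mu$-torsor $\varphi=-1$. The lifts in \cite{IT20} are the spaces
$H_{\mathrm{c}}^{2n-1}(Y',\sK_{\xi})$ for $\xi^2 \neq 1$, and their
Frobenius eigenspaces for $\xi^2=1$. The next proposition shows that they
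are our $\Theta(\tau)$. So Theorem \ref{thm:plane} contains
\cite[Theorem 6.1]{IT20} and extends it to $\ell=2$.

\begin{prop}\label{prop:coh}
For every prime $\ell \neq p$, there is a $G$-isomorphism
$H_{\mathrm{c}}^{2n-1}(Y',\sK_{\xi}) \simeq \Hom_{\mu}(\xi,\omega)$.
If $\xi^2=1$, the geometric Frobenius corresponds to a non-zero scalar
multiple of the element $v \mapsto v^q$ of $H$. For $\xi=1$, the scalar is
$q^{n-1}$.
\end{prop}
\begin{proof}
Let $\sL_{\psi}$ be the Artin--Schreier sheaf of functions on $z^q-z=t$
which transform by $\psi$ under translation of $z$. We put
$\sL=\varphi^*\sL_{\psi}$ and
$\Omega=H_{\mathrm{c}}^{2n}(\bA^{2n},\sL(n))$. For fixed $y$, we have
$\sL \simeq \sL_{\psi}(\sum_i x_i(y_i^q-y_i^{1/q}))$, whose cohomology
vanishes unless $y \in V^n$. For $y \in V^n$, the covering
$z^q-z=\varphi$ is the disjoint union of the affine spaces
$z+\sum_i x_iy_i^q=c$ with $c \in \bF_q$. Hence the compactly supported
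cohomology of $\sL$ is concentrated in degree $2n$, and $\Omega$ is the
space of functions $(y,c) \mapsto \psi(c)f(y)$ with $f \in \omega$.
The group $\mu$ and the Frobenius act through $H$.
For $v \in V$ and $w=\sum_i(a_ie_i+b_ie'_i)$, the automorphism
$(u,z) \mapsto (u+vw,z-v^q\langle u,w \rangle)$ of the covering induces
\[
 (y,c) \mapsto \Bigl((y_i+b_iv)_i,\
 c+\sum_i a_i\bigl(B(v,y_i)+b_iQ(v)\bigr)\Bigr).
\]
So its pull-back is $\rho(v,w)$. Conjugation by $g \in G$ replaces $w$ with
$gw$, and $t_{e_1}(a)^{-1}$ induces $(y,c) \mapsto (y,c+aQ(y_1))$.
Therefore $\Omega \simeq \omega$ by Lemma \ref{lem:weil}.

The natural map from $\Omega$ to $H^{2n}(\bA^{2n},\sL(n))$ is an
isomorphism by \cite[Lemma 5.10]{IT20}, and the other $H^i$ vanish by
duality. Removing the origin does not change $H^i$ for $i \leq 2n$.
Let $Z=(\bA^{2n} \setminus \{0\})/\mu$, to which $\sL$ descends, and let
$\sM_{\xi}$ be the rank one sheaf on $Z$ given by $\xi^{-1}$.
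The Hochschild--Serre spectral sequence gives
\[
 \Hom_{\mu}(\xi,\Omega) \simeq H^{2n}(Z,\sL \otimes \sM_{\xi}(n)).
\]
We compute the right hand side by the $\Gm$-torsor
$\nu \colon Z \to \mathbb{P}^{2n-1}$. Over $Y'$, it is trivialized by
$-\varphi$. By the K\"unneth formula, $R\nu_*(\sL \otimes \sM_{\xi})$ is
there the tensor product of $\sK_{\xi}[-1]$ and the line
$H^1(\Gm,\sL_{\psi}^{-1} \otimes \sM)$, where $\sM$ is a Kummer sheaf.
This line is $k(-1)$ for $\xi=1$.

It remains to show that the stalks on $\varphi=0$ vanish. By smooth base
change along a local equation $s$ of the hypersurface, it suffices to show
$\mathscr{C}_0=0$, where $\mathscr{C}$ is the derived direct image of
$\sL_{\psi}(st) \otimes \sM(t)$ under $\bA^1 \times \Gm \to \bA^1$.
Away from $0$, the complex $\mathscr{C}$ is a shifted Kummer sheaf, whose
extension by zero has no cohomology on $\bA^1$. Hence
$\mathscr{C}_0=R\Gamma(\bA^1 \times \Gm,\sL_{\psi}(st) \otimes \sM(t))$.
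This vanishes by the K\"unneth formula in the coordinates $(st,t)$.
\end{proof}

\section{Mod $\ell$ Howe correspondence}\label{sec:Howe}
\begin{thm}\label{thm:main}
Let $V$ be a quadratic space of dimension $m \leq n$, and let $\tau$ denote
an irreducible representation of $\oO(V)$.
\begin{enumerate}
\item The socle $\theta(\tau)$ of $\Theta(\tau)$ is irreducible of rank
$m$, and the other constituents have smaller rank. The map
$(V,\tau) \mapsto \theta(\tau)$ is injective on isomorphism classes.
\item If $(n,q) \neq (3,2)$ and $m<n$, this map is a bijection from the
pairs with $\dim V=m$ to the irreducible representations of $G$ of
rank $m$.
\item For given $V$, all $\Theta(\tau)$ are irreducible if and only if
$\ell \nmid c(V,n)$.
\end{enumerate}
\end{thm}
\begin{proof}
The first two claims are Proposition \ref{prop:socle} and Proposition
\ref{prop:exh}. For anisotropic $V$, the third one follows from Proposition
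\ref{prop:prim}, since $\widehat{H}^0(H,k) \neq 0$ when
$\ell \mid \lvert H \rvert$. Let $V$ be isotropic.

Assume $\ell \nmid c(V,n)$. A prime factor of $\lvert H \rvert$ other than
$p$ divides $q^{2j}-1$ for some $1 \leq j \leq m-1$. It divides $c(V,n)$,
because one of $m-1$ consecutive integers is a multiple of $j$.
So $\ell \nmid \lvert H \rvert$. By Lemma \ref{lem:trace} and Corollary
\ref{cor:J}, the map $\omega^0 \to \omega/J$ is bijective. Hence the norm
map in Proposition \ref{prop:socle} is surjective, and
$\Theta(\tau)=\theta(\tau)$.

Conversely, assume that all $\Theta(\tau)$ are irreducible. A composition
series of $k[H]$ gives a filtration of $\omega/J=\Hom_H(k[H],\omega/J)$
whose graded pieces are submodules of lifts. So every constituent of
$\omega/J$ has rank $m$. The cokernel of $\omega^0 \to \omega/J$ has no
weight of rank $m$, and hence vanishes. By Corollary \ref{cor:J}, we have
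$\omega^0 \cap J=0$. Therefore $\ell \nmid c(V,n)$ by Lemma \ref{lem:harm}.
\end{proof}

\begin{cor}\label{cor:dim}
Assume $(n,q) \neq (3,2)$. An irreducible representation of
$\Sp_{2n}(\bF_q)$ over $k$ of dimension less than $q^{n(n+1)/2}/8$ is
isomorphic to $\theta(\tau)$ for a unique pair $(V,\tau)$ with $\dim V<n$.
\end{cor}
\begin{proof}
The dimension of a representation of rank $n$ is at least the size of the
$\GL(X_n)$-orbit of some form of rank $n$. By the order formulas for
orthogonal groups, this size is at least
\[
 \tfrac{1}{2}\,a_n\,q^{n(n+1)/2}
 \prod_{i \leq n,\ i\ \mathrm{odd}}(1-q^{-i}),
\]
where $a_n=1$ for $n$ odd and $a_n=1-q^{-n/2}$ for $n$ even.
If $n \neq 2$, we have $a_n \geq 3/4$ and the product is at least $5/12$.
If $n=2$, both are at least $1/2$. So the representation in question has
rank less than $n$, and Proposition \ref{prop:exh} applies.
\end{proof}

The decomposition matrices of orthogonal groups occur in those of
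symplectic groups as follows.

\begin{cor}
Assume $\ell>0$, $m<n$ and $(n,q) \neq (3,2)$. Let $\widetilde{\tau}$ be an
irreducible representation of $\oO(V)$ over $\ol{\mathbb{Q}}_{\ell}$, and
define $\theta(\widetilde{\tau})$ by the lift of $\psi$. The multiplicity
of $\theta(\tau)$ in the reduction of $\theta(\widetilde{\tau})$ equals
that of $\tau$ in the reduction of $\widetilde{\tau}$. The remaining
constituents have rank less than $m$.
\end{cor}
\begin{proof}
A constituent of rank $m$ has the weight $\alpha$. By Theorem
\ref{thm:main}, it is $\theta(\tau)$ for a representation $\tau$ of
$\oO(V)$. The functor $\pi \mapsto \pi(\alpha)$ and the character $\chi$
are compatible with reduction. So the claim follows from
$\theta(\tau)(\alpha) \simeq \chi \otimes \tau^{\vee}$ and the same formula
for $\widetilde{\tau}$.
\end{proof}

\begin{rem}\label{rem:sharp}
\begin{enumerate}
\item The irreducibility of the socle can fail for $m=n+1$. For $\oO_2^-$,
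$n=1$ and $\ell=2$, the proof of Theorem \ref{thm:plane} identifies
$\Theta(1)$ with the module \eqref{eq:A}, whose socle has length two.
\item Exhaustion fails for $\Sp_6(\bF_2)$ and $\ell=0$. The lift of the
sign character of $\oO_2^-(\bF_2)$ has dimension $7$. Its weights on $X_3$
are the seven forms of rank $2$ which are equal to $1$ off their radical.
The weights of its exterior square are therefore the $21$ split forms of
rank $2$, each occurring once. They form one orbit, so the exterior square
is irreducible of rank $2$. It is not a lift, since the two lifts from
$\oO_2^+(\bF_2)$ are the non-trivial constituents of the permutation
representation on $W$, of dimensions $27$ and $35$.
\end{enumerate}
\end{rem}

\end{document}
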